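\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hypercyclic algebras for bilateral shifts]{Hypercyclic algebras for bilateral shifts under convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
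We show that every mixing bilateral weighted shift on the Wiener algebra $\ell^1(\Z)$, or on a general Banach algebra of two-sided sequences under convolution, has a dense hypercyclic algebra with infinitely many free generators. For an invertible shift $B_w$ it suffices that $B_w\oplus B_w^2\oplus\cdots\oplus B_w^m$ be hypercyclic for all $m$, and no single value of $m$ suffices. In particular, unlike in the unilateral case, a hypercyclic shift on $\ell^1(\Z)$ may have no hypercyclic algebra.
\end{abstract}

\maketitle

The hypercyclic vectors of an operator $T$ on a Fr\'echet space $X$ form the set
\[
HC(T)=\big\{x\in X:\ \{T^nx:n\geq 0\}\text{ is dense in }X\big\}.
\]
As soon as this set is non-empty, $HC(T)\cup\{0\}$ contains a dense linear subspace, see \cite{GP}. If $X$ is an algebra, one would like to know when $HC(T)\cup\{0\}$ even contains a non-zero subalgebra. Such a subalgebra is a \textit{hypercyclic algebra} for $T$, and $HC(T)$ is called \textit{algebrable} if there is one that is not finitely generated.

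The answer depends on the operator. On the entire functions, translations have no hypercyclic algebra \cite{ACPS}, whereas differentiation has one, by Shkarin \cite{Sh} and by Bayart and Matheron \cite{BM}. Dense and infinitely generated algebras were found by B\`es and Papathanasiou \cite{BP}, and further classes of operators by Bayart \cite{Ba}. Recently, Costa and Rocha \cite{CR} proved that every separable infinite-dimensional Fr\'echet algebra carries an operator with a hypercyclic algebra.

The systematic study of weighted shifts began with Falc\'o and Grosse-Erdmann \cite{FG}. They proved that $HC(B_w)$ is algebrable for every mixing unilateral shift $B_w$ on $\ell^1$ under the Cauchy product. Bayart, Costa and Papathanasiou \cite{BCP} then showed that, in this setting, every hypercyclic shift has a hypercyclic algebra. For the coordinatewise product the theory has been carried over to bilateral shifts \cite{BCP} and to shifts on trees \cite{AC}; for weighted double shifts see \cite{CWZ}. As far as we know, the remaining classical case has stayed open: which bilateral shifts on $\ell^1(\Z)$ have a hypercyclic algebra under convolution, and is hypercyclicity again enough?

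We answer the second question and give a sharp sufficient condition for the first. Every mixing bilateral shift has a dense hypercyclic algebra with infinitely many free generators, not only on $\ell^1(\Z)$ but also on Beurling algebras, Sobolev algebras and $C(\T)$. The same is true of every invertible shift for which all the operators $B_w\oplus B_w^2\oplus\cdots\oplus B_w^m$ are hypercyclic (Theorem \ref{thm:pos}). On the other hand, for each $m\geq 1$ we construct an invertible shift on $\ell^1(\Z)$ such that this sum is hypercyclic and $B_w$ has no hypercyclic algebra at all (Theorem \ref{thm:neg}). Thus the theorem of \cite{BCP} fails for bilateral shifts. We do not claim that our sufficient condition is necessary.

The positive result rests on the building block of \cite{FG}: if one adds to a finite sequence $q$ a single distant term $be_\gamma$, then the $k$-th power of the sum contains the term $kb^{k-1}e_{(k-1)\gamma}\,q$, which is linear in $q$ and can be prescribed. In \cite{FG} all terms to the left of this one, and all lower powers, are annihilated by the shift. A bilateral shift annihilates nothing, and it may magnify these terms exponentially. We therefore let the weight decide which power of the perturbation does the work. It need not be the highest one, and then the outcome depends on the lower coefficients of the polynomial that is applied. This dependence is absorbed by covering a compact set of polynomials with finitely many iterates, as is customary for common hypercyclic vectors \cite{CS}. The use of Baire's theorem follows \cite{BM,BP,BCP}.

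Section \ref{sec:not} fixes the notation. The existence theorem is proved in Section \ref{sec:pos}, and the counterexamples are constructed in Section \ref{sec:neg}.

\section{Notation and terminology}\label{sec:not}

All sequences are complex and, unless they carry the index $t$, indexed by $\Z$. We write $e_n$ for the canonical unit sequences and $\varphi$ for their linear span. Convolution is written as juxtaposition, so that $e_ne_k=e_{n+k}$. We identify $x\in\varphi$ with the Laurent polynomial $x(z)=\sum_nx_nz^n$.

By a \textit{Banach convolution algebra} we mean a Banach algebra $X$ that is a linear subspace of $\C^{\Z}$, contains $\varphi$ as a dense subalgebra, and satisfies
\begin{equation}\label{eq:coord}
\|x_ne_n\|\leq C_0\|x\|,\quad x\in X,\ n\in\Z,
\end{equation}
for some constant $C_0$. Such an algebra is separable and commutative, with unit $e_0$.

A \textit{weight} is a sequence $w=(w_n)_{n\in\Z}$ of non-zero numbers. The associated \textit{bilateral shift} is given by $(B_wx)_n=w_{n+1}x_{n+1}$, and we always assume that it is a bounded operator on $X$. Throughout, we define $v_n$ and $f_n$, $n\in\Z$, by
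\[
v_0=1,\qquad v_n=w_nv_{n-1},\qquad f_n=v_n^{-1}e_n.
\]
Then
\begin{equation}\label{eq:iter}
B_w^Nf_n=f_{n-N}\quad\text{and}\quad B_w^Ne_n=v_nf_{n-N},\qquad N\geq 0.
\end{equation}
Since $B_we_n=w_ne_{n-1}$ and $\|e_n\|\leq\|e_1\|\|e_{n-1}\|$, the weight is bounded. Since $\|e_{n-1}\|\leq\|e_{-1}\|\|e_n\|$, it is also bounded away from zero if $B_w$ is invertible.

An operator $T$ is \textit{mixing} if, for any non-empty open sets $U$ and $V$, we have $T^N(U)\cap V\neq\varnothing$ for all large $N$. By Birkhoff's transitivity theorem, $T$ is hypercyclic exactly when this holds for infinitely many $N$. General references are \cite{BM} and \cite{GP}.

\section{Banach convolution algebras}\label{sec:pos}

In this section $X$ is a Banach convolution algebra and $B_w$ is a bilateral shift on $X$.

\begin{example}\label{ex:alg}
(a) The Wiener algebra $\ell^1(\Z)$ is a Banach convolution algebra. So is every Beurling algebra, with norm $\sum_n|x_n|\beta_n$, where $0<\beta_{n+k}\leq\beta_n\beta_k$.

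(b) The spaces $C^k(\T)$, $k\geq 0$, and the Sobolev spaces $H^s(\T)$, $s>\frac12$, are Banach algebras under pointwise multiplication, up to an equivalent norm. They become Banach convolution algebras when functions are identified with their Fourier coefficients.
\end{example}

For $m\geq 1$, we call a sequence $(\gamma_t)_{t\geq 1}$ of positive integers \textit{$m$-admissible} if $\gamma_t\to\infty$ and
\[
f_{j\gamma_t+i}\to 0\quad\text{as }t\to\infty,\qquad\text{for all }i\in\Z\text{ and }1\leq|j|\leq m.
\]
The following is a version of the classical description of the dynamics of shifts, see Salas \cite{Sa} and \cite[Chapter 4]{GP}. The direct sums in (b) were linked to multiple recurrence by Costakis and Parissis \cite{CP}.

\begin{proposition}\label{prop:char}
\emph{(a)} $B_w$ is mixing if and only if $f_n\to 0$ as $|n|\to\infty$.

\emph{(b)} If $B_w$ is invertible, then $B_w\oplus\cdots\oplus B_w^m$ is hypercyclic if and only if there is an $m$-admissible sequence.
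\end{proposition}

\begin{proof}
Let $U$ be the open ball with centre $e_0$ and radius $\delta\leq\|e_0\|/(2C_0)$. Suppose that $x$ and $B_w^Nx$ lie in $U$, where $N\geq 1$. Then \eqref{eq:coord} gives
\[
|x_0|\geq\tfrac12,\quad |v_Nx_N|\geq\tfrac12,\quad \|x_Ne_N\|\leq C_0\delta,\quad \|x_0f_{-N}\|\leq C_0\delta,
\]
so that $\|f_{\pm N}\|\leq 2C_0\delta$. This proves necessity in (a). In (b) it yields $\gamma_t\to\infty$ with $f_{j\gamma_t}\to0$ for $1\leq|j|\leq m$, and it remains to note that $f_{n+i}=B_w^{-i}f_n$.

Conversely, let $x,y\in\varphi$ and $x^{(N)}=x+\sum_iy_iv_if_{i+N}$. If $N\to\infty$ in such a way that $f_{\pm N+i}\to0$ for each $i$, then $x^{(N)}\to x$ and $B_w^Nx^{(N)}\to y$. Applying this to all $N$ in (a), and to $N=j\gamma_t$ in (b), we obtain sufficiency.
\end{proof}

\begin{definition}\label{def:C}
The shift $B_w$ has \textit{Property C} if one of the following holds:
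\begin{enumerate}
\item[(a)] $B_w$ is mixing;
\item[(b)] $B_w$ is invertible and $B_w\oplus\cdots\oplus B_w^m$ is hypercyclic for all $m\geq 1$.
\end{enumerate}
\end{definition}

Up to Theorem \ref{thm:pos} we assume Property C, and we fix one of the cases (a), (b) that holds. Then $m$-admissible sequences exist for all $m$. We call a function $F:\N_0\to\R$ \textit{moderate} if $F(n)=O(n+1)$ in case (a), and if $F(n+1)-F(n)=O(1)$ in case (b).

The function $n\mapsto\log|v_n|$ is moderate. In case (b) this is clear. In case (a) the upper bound holds because $w$ is bounded, and the lower bound follows from $\|e_0\|\leq|v_n|\|f_n\|\|e_{-1}\|^n$ and the boundedness of $(f_n)_n$.

A standard penalization argument shows that a moderate function has, asymptotically, a supporting line from above.

\begin{lemma}\label{lem:contact}
Let $F$ be moderate and $m\geq1$. Then there are an $m$-admissible sequence $(\gamma_t)_t$ and some $c\in\R$ such that
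\[
\limsup_{t\to\infty}\big(F(\gamma_t+i)-F(\gamma_t)\big)\leq ci\quad\text{for all }i\in\Z.
\]
\end{lemma}

\begin{proof}
In case (a) let $a_t=2t$. In case (b) let $a_t\geq 2t$ be a term of an $m$-admissible sequence, so large that $\|f_{ja_t+i}\|<1/t$ for $1\leq|j|\leq m$ and $|i|\leq(m+1)t$. Put $I_t=[a_t-t,a_t+t]\cap\Z$. In both cases every sequence with $\gamma_t\in I_t$ is $m$-admissible, and there is some $D>0$ such that $|F(n)-F(a_t)|\leq Dt$ for all $t$ and all $n\in I_t$.

Let $\gamma_t$ maximize $F(n)-\frac{4D}{t}(n-a_t)^2$ on $I_t$. Comparison with $n=a_t$ shows that $|\gamma_t-a_t|\leq t/2$. Hence, for $|i|\leq t/2$,
\[
F(\gamma_t+i)-F(\gamma_t)\leq c_ti+\frac{4Di^2}{t},\quad\text{where } c_t=\frac{8D(\gamma_t-a_t)}{t}.
\]
Since $|c_t|\leq 4D$, we may pass to a subsequence along which $(c_t)_t$ converges.
\end{proof}

At such points the sequence $(v_n)_n$, suitably normalized, has limits of the following kind. Let $W$ be the closure of $\{w_n:n\in\Z\}$, which is compact.

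\begin{definition}\label{def:profile}
A sequence $\kappa=(\kappa_i)_{i\in\Z}$ is a \textit{profile} if
\begin{enumerate}
\item[(i)] $\kappa_0\neq 0$;
\item[(ii)] $\kappa_i\in W\kappa_{i-1}$ for all $i\in\Z$;
\item[(iii)] there are $A,r>0$ such that $|\kappa_i|\leq Ar^i$ for all $i\in\Z$.
\end{enumerate}
\end{definition}

Condition (ii) holds for $(v_n)_n$, and it is preserved by translations, scalar multiples and pointwise limits. For a profile we have $\kappa_i\neq0$ when $i\leq0$, and $n\mapsto\log|\kappa_{-n}|$ is moderate. Indeed, in case (a) the lower bound follows from (ii) and the upper bound from (iii), while in case (b) the set $W$ is bounded away from zero.

For a sequence $\kappa$ and $M\in\Z$ we define the linear map
\[
L_{\kappa,M}:\varphi\to X,\qquad L_{\kappa,M}\,x=\sum_ix_i\kappa_if_{i+M}.
\]
These maps will arise as limits of iterates of $B_w$. We first show that multiplication by a non-zero Laurent polynomial does not restrict what they can approximate.

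\begin{lemma}\label{lem:div}
Let $\kappa$ be a profile and $Q\in\varphi\setminus\{0\}$. Let $y\in\varphi$ with $y_n=0$ for $n>M$. Then $y$ lies in the closure of $\{L_{\kappa,M}(Qx):x\in\varphi\}$.
\end{lemma}

\begin{proof}
Let $\eta\in X^*$ vanish on this subspace. By the Hahn--Banach theorem it suffices to show that $\eta(y)=0$. With $A,r$ as in (iii), set $\xi_i=r^{-i}\kappa_i\eta(f_{i+M})$. Taking $x=e_i$ we find that
\[
\sum_lQ_lr^l\xi_{i+l}=0,\quad i\in\Z.
\]
Thus the translates of $\xi$ span a finite-dimensional space $Y$, on which translation is a bijection.

Let $(\gamma_t)_t$ be $1$-admissible. Since $|\xi_i|\leq A\|\eta\|\|f_{i+M}\|$, every $\theta\in Y$ satisfies $\theta_{\gamma_t}\to0$ and $\theta_{-\gamma_t}\to0$. If $Y\neq\{0\}$, then $Y$ contains an eigenvector $(\lambda^i)_i$, $\lambda\neq0$, of the translation. This is impossible because $\lambda^{\gamma_t}\lambda^{-\gamma_t}=1$. So $\xi=0$. As $\kappa_i\neq0$ for $i\leq0$, we get $\eta(f_n)=0$ for $n\leq M$, and hence $\eta(y)=0$.
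\end{proof}

If $M$ is allowed to vary, one vector $x$ serves a whole compact family of multipliers.

\begin{lemma}\label{lem:common}
Let $\kappa$ be a profile, and let $\mathcal Q$ be a compact subset of a finite-dimensional subspace of $\varphi$ with $0\notin\mathcal Q$. Let $y\in\varphi$ and $\delta>0$. Then there are $x\in\varphi$ and a finite set $\mathcal M\subset\Z$ such that
\[
\min_{M\in\mathcal M}\|L_{\kappa,M}(Qx)-y\|<\delta\quad\text{for all }Q\in\mathcal Q.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:contact} to $F(n)=\log|\kappa_{-n}|$. We obtain a $1$-admissible sequence $(\Gamma_t)_t$ and some $c\in\R$ such that the numbers
\[
\kappa^{(t)}_i=\kappa_{i-\Gamma_t}/\kappa_{-\Gamma_t}
\]
satisfy $\limsup_t|\kappa^{(t)}_i|\leq\exp(-ci)$ for each $i$. After passing to a subsequence, $\kappa^{(t)}$ converges pointwise to a sequence $\kappa'$, which is a profile.

Fix $M_0$ with $y_n=0$ for $n>M_0$. By Lemma \ref{lem:div} and compactness there are $x^{(1)},\ldots,x^{(S)}\in\varphi$ such that every $Q\in\mathcal Q$ satisfies
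\begin{equation}\label{eq:cover}
\|L_{\kappa',M_0}(Qx^{(s)})-y\|<\delta/3\quad\text{for some }s\leq S.
\end{equation}
For indices $t_1<\cdots<t_S$, to be chosen, put
\[
x=\sum_{s=1}^S\frac{1}{\kappa_{-\Gamma_{t_s}}}\,e_{-\Gamma_{t_s}}x^{(s)},\qquad M_s=M_0+\Gamma_{t_s},\qquad \mathcal M=\{M_1,\ldots,M_S\}.
\]
Then
\[
L_{\kappa,M_s}(Qx)=L_{\kappa^{(t_s)},M_0}(Qx^{(s)})+\sum_{\sigma\neq s}\sum_i(Qx^{(\sigma)})_i\,\kappa_i^{(t_\sigma)}f_{i+M_0+\Gamma_{t_s}-\Gamma_{t_\sigma}}.
\]
Here $i$ runs through a fixed finite set, and the numbers $(Qx^{(\sigma)})_i$ and $\kappa_i^{(t)}$ are bounded independently of $Q$ and $t$.

If $t_1$ is large, then the first term on the right is within $\delta/3$ of $L_{\kappa',M_0}(Qx^{(s)})$, for all $Q$ and $s$. Moreover, $f_{\pm\Gamma_t+n}\to0$ for every fixed $n$. We can therefore choose $t_2,\ldots,t_S$ successively so large that the double sum has norm less than $\delta/3$, for all $Q$ and $s$. Together with \eqref{eq:cover} this proves the claim.
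\end{proof}

Next we replace $x$ by a $k$-th power. This is the building block of \cite[Lemma 3.3]{FG}, with the unwanted terms now moved far out on both sides.

\begin{lemma}\label{lem:block}
Let $\kappa$ be a profile, $k\geq1$ and $x\in\varphi$. Then there is a sequence $(h_t)_t$ in $\varphi$ such that
\[
L_{\kappa,M}(Qh_t^k)\to L_{\kappa,M}(Qx)\quad\text{for all }Q\in\varphi\text{ and }M\in\Z.
\]
\end{lemma}

\begin{proof}
Let $A,r$ be as in (iii), and write $g_n=r^{-n}e_n$, so that $g_ng_l=g_{n+l}$. Let $(\Gamma_t)_t$ be $k^2$-admissible and set
\[
h_t=g_{\Gamma_t}+\frac1k\,g_{-(k-1)\Gamma_t}\,x.
\]
By the binomial theorem,
\[
h_t^k=x+\sum_{\substack{0\leq l\leq k\\ l\neq1}}\binom kl k^{-l}g_{k(1-l)\Gamma_t}\,x^l.
\]
For $l\neq1$ the integer $j=k(1-l)$ satisfies $1\leq|j|\leq k^2$. Hence
\[
\|L_{\kappa,M}(g_{j\Gamma_t}Qx^l)\|\leq A\sum_i|(Qx^l)_i|\,r^i\,\|f_{j\Gamma_t+i+M}\|\to0.\qedhere
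\]
\end{proof}

It remains to decide where the block is placed, how large it is, and which of its powers is used.

\begin{lemma}\label{lem:carrier}
Let $m\geq1$. Then there are $k\in\{1,\ldots,m\}$, an $m$-admissible sequence $(\gamma_t)_t$, numbers $b_t>0$ and a profile $\kappa$ such that, for every $i\in\Z$,
\begin{enumerate}
\item[\textbf{A.1}] $\sup_t|b_t^jv_{j\gamma_t+i}|<\infty$ for $1\leq j\leq m$;
\item[\textbf{A.2}] $b_t^kv_{k\gamma_t+i}\to\kappa_i$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
F(n)=\max\Big\{\frac1j\log|v_{jn+a}|:\ 1\leq j\leq m,\ 0\leq a<j\Big\}
\]
is moderate. Take $(\gamma_t)_t$ and $c$ from Lemma \ref{lem:contact}, and put $b_t=\exp(-F(\gamma_t))$. Given $i$ and $j$, write $i=jl+a$ with $0\leq a<j$. Then
\begin{equation}\label{eq:line}
\limsup_t\log|b_t^jv_{j\gamma_t+i}|\leq j\limsup_t\big(F(\gamma_t+l)-F(\gamma_t)\big)\leq ci+m|c|,
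\end{equation}
which gives \textbf{A.1}.

After passing to a subsequence, the maximum that defines $F(\gamma_t)$ is always attained at the same pair $(j,a)=(k,a_0)$, and the limits in \textbf{A.2} exist. The sequence $\kappa$ satisfies (ii), and it satisfies (iii) by \eqref{eq:line}. Finally $|\kappa_{a_0}|=1$ and $a_0\geq0$, so that (ii) implies (i).
\end{proof}

\begin{remark}
The exponent $k$ does depend on the weight. For $v_n=2^{\sqrt{|n|}}$ the proof gives $k=1$, and for $v_n=2^{|n|-\sqrt{|n|}}$ it gives $k=m$. Lemma \ref{lem:common} is what allows us to work with $k<m$.
\end{remark}

We can now combine these lemmas. For a polynomial $P$ we denote by $P_m$ its homogeneous part of degree $m$. The choice of a point $a$ at which $P_m$ does not vanish is taken from the proof of \cite[Theorem 3.6]{FG}.

\begin{proposition}\label{prop:dense}
Let $d,m\geq1$ and $a\in\C^d$. Let $K$ be a compact set of polynomials in $d$ variables, of degree at most $m$, such that $P_m(a)\neq0$ for all $P\in K$. Then, for any non-empty open set $V\subset X$, the set
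\[
\mathcal G(K,V)=\{u\in X^d:\ \text{for each }P\in K\text{ there is }N\geq0\text{ with }B_w^NP(u)\in V\}
\]
is open and dense in $X^d$.
\end{proposition}

\begin{proof}
Openness follows from the compactness of $K$ and the continuity of the maps $(P,u)\mapsto B_w^NP(u)$.

Call $p\in\varphi^d$ \textit{generic} if no non-zero polynomial of degree at most $m$ vanishes at $p$. Generic points are dense. Indeed, take any point of $\varphi^d$, let $n\geq1$ exceed the indices of all its non-zero coordinates, and add a small non-zero multiple of $e_{n(m+1)^l}$ to its $l$-th entry, $1\leq l\leq d$. For the new point $p$ and $|\alpha|\leq m$, the largest index of a non-zero coordinate of $p^\alpha$ is $n\sum_l\alpha_l(m+1)^l$. These numbers are distinct, so the $p^\alpha$ are linearly independent.

It thus suffices to approximate a generic $p$ by points of $\mathcal G(K,V)$. Choose $y\in\varphi$ and $\delta>0$ such that $V$ contains the ball with centre $y$ and radius $3\delta$. Let $k$, $(\gamma_t)_t$, $(b_t)_t$ and $\kappa$ be given by Lemma \ref{lem:carrier}. With $\partial_a$ the derivative in the direction $a$, Taylor's formula reads
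\[
P(p+ag)=\sum_{j=0}^mQ_{P,j}\,g^j,\quad g\in X,\qquad\text{where }Q_{P,j}=\frac1{j!}(\partial_a^jP)(p)\in\varphi.
\]
For $P\in K$ we have $\partial_a^mP=m!\,P_m(a)\neq0$. Hence $\partial_a^kP$ is a non-zero polynomial, and $Q_{P,k}\neq0$ because $p$ is generic.

We may therefore apply Lemma \ref{lem:common} to $\mathcal Q=\{Q_{P,k}:P\in K\}$, which gives some $x$ and $\mathcal M$. We then apply Lemma \ref{lem:block} to $x$; by linearity the convergence there is uniform on $\mathcal Q$. We obtain $h\in\varphi$ such that
\begin{equation}\label{eq:model}
\min_{M\in\mathcal M}\|L_{\kappa,M}(Q_{P,k}h^k)-y\|<2\delta\quad\text{for all }P\in K.
\end{equation}

Now define
\[
u_t=p+a\,b_te_{\gamma_t}h\in X^d.
\]
By \textbf{A.1} we have $b_te_{\gamma_t+i}=b_tv_{\gamma_t+i}f_{\gamma_t+i}\to0$ for each $i$, so that $u_t\to p$. For $M\in\mathcal M$ and large $t$, \eqref{eq:iter} gives
\[
B_w^{k\gamma_t-M}P(u_t)=\sum_{j=0}^m\sum_i(Q_{P,j}h^j)_i\;b_t^jv_{j\gamma_t+i}\;f_{(j-k)\gamma_t+i+M}.
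\]
Again $i$ runs through a fixed finite set, and the numbers $(Q_{P,j}h^j)_i$ are bounded for $P\in K$. The factors $b_t^jv_{j\gamma_t+i}$ are bounded in $t$, by \textbf{A.1} if $j\geq1$ and trivially if $j=0$. Since $(\gamma_t)_t$ is $m$-admissible, all terms with $j\neq k$ tend to zero. Thus \textbf{A.2} implies that
\[
B_w^{k\gamma_t-M}P(u_t)\to L_{\kappa,M}(Q_{P,k}h^k),
\]
uniformly for $P\in K$ and $M\in\mathcal M$. In view of \eqref{eq:model}, $u_t\in\mathcal G(K,V)$ for all large $t$.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $X$ be a Banach convolution algebra and $B_w$ a bilateral shift on $X$. Suppose that $B_w$ is mixing, or that $B_w$ is invertible and $B_w\oplus B_w^2\oplus\cdots\oplus B_w^m$ is hypercyclic for all $m\geq1$. Then there is a residual set of sequences $(x^{(l)})_{l\geq1}\in X^{\N}$ such that
\[
P(x^{(1)},\ldots,x^{(d)})\in HC(B_w)
\]
for every $d\geq1$ and every non-constant polynomial $P$ in $d$ variables.

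Consequently, $B_w$ has a dense hypercyclic algebra that is freely generated, as a commutative algebra, by infinitely many elements. In particular, $HC(B_w)$ is algebrable.
\end{theorem}

\begin{proof}
Fix $d,m\geq1$. If $P$ has $d$ variables and degree exactly $m$, then $P_m(a)\neq0$ for some $a\in\C^d$, and this persists on a compact neighbourhood of $P$ among the polynomials of degree at most $m$. Hence countably many sets $K$ as in Proposition \ref{prop:dense} cover all non-constant polynomials in any number of variables.

Let $V$ run through a countable base of $X$. Each condition $(x^{(1)},\ldots,x^{(d)})\in\mathcal G(K,V)$ defines a dense open subset of $X^{\N}$. The intersection of these countably many sets is residual, and its elements have the stated property.

For each $V$, the sequences with at least one term in $V$ also form a dense open set. By Baire's theorem we can thus choose $(x^{(l)})_l$ with the stated property and dense in $X$. A non-zero polynomial without constant term is non-constant, so its value at this sequence is hypercyclic, and in particular non-zero. The algebra generated by the $x^{(l)}$ is therefore dense, free and hypercyclic. A free algebra on infinitely many generators is not finitely generated.
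\end{proof}

On $\ell^1(\Z)$ and on $C(\T)$ we have $\|f_n\|=|v_n|^{-1}$, and Proposition \ref{prop:char} turns the hypothesis into a condition on the weight.

\begin{corollary}\label{cor:wiener}
Let $B_w$ be a bilateral shift on $\ell^1(\Z)$. Suppose that $|v_n|\to\infty$ as $|n|\to\infty$, or that $\inf_n|w_n|>0$ and
\[
\sup_{n\geq1}\ \min_{1\leq|j|\leq m}|v_{jn}|=\infty\quad\text{for all }m\geq1.
\]
Then $B_w$ has a dense, infinitely generated hypercyclic algebra under convolution. This holds, for instance, if $w_n=2$ for $n>0$ and $w_n=\frac12$ for $n\leq0$.
\end{corollary}

All chaotic and all frequently hypercyclic shifts on $\ell^1(\Z)$ are covered, since they satisfy $\sum_n|v_n|^{-1}<\infty$; see \cite[Chapter 4]{GP} and \cite{BR}.

\begin{corollary}\label{cor:CT}
Every bilateral shift on $C(\T)$ with $|v_n|\to\infty$ as $|n|\to\infty$ has a dense, infinitely generated hypercyclic algebra under pointwise multiplication.
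\end{corollary}

An example is given by $w_0=1$ and $w_n=1+\frac1{2n}$, $n\neq0$. This shift is bounded on $C(\T)$ because the numbers $1/n$, $n\neq0$, are the Fourier coefficients of a bounded function.

\section{The Wiener algebra}\label{sec:neg}

In this section $X=\ell^1(\Z)$, with norm $\|\cdot\|$, and $m\geq1$ is fixed. We construct an invertible shift that has an $m$-admissible sequence but no hypercyclic algebra. Constants implied by the $O$-notation may depend on $m$ and on the vector under consideration, but on nothing else.

Let $n_1=12m$ and $n_{k+1}=n_k^2$. Consider the pairwise disjoint sets
\[
G_k=\bigcup_{l=-m}^{m-1}\big\{i\in\Z:\ (l+\tfrac14)n_k<i\leq(l+\tfrac13)n_k\big\},\quad k\geq1,
\]
and their union $G$. Define $g:\Z\to\Z$ by $g(0)=0$ and
\[
g(i)-g(i-1)=
\begin{cases}
2,& i>0,\ i\notin G,\\
-22,& i>0,\ i\in G,\\
1,& i\leq0,\ i\notin G,\\
-11,& i\leq0,\ i\in G.
\end{cases}
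\]
Finally, set
\[
\psi(i)=g(i)+|i|^{3/4},\qquad v_i=2^{\psi(i)},\qquad w_i=v_i/v_{i-1}.
\]
Since $\psi$ is Lipschitz, $B_w$ is an invertible operator on $\ell^1(\Z)$, and
\begin{equation}\label{eq:norm}
\|B_w^Nx\|=\sum_i|x_i|\,2^{\psi(i)-\psi(i-N)},\qquad (B_w^Nx)_0=2^{\psi(N)}x_N.
\end{equation}

The shape of $g$ is the same at each scale $n_k$. Let $\Psi:\R\to\R$ be the continuous function with $\Psi(0)=0$ that has slope $2$ on the positive and slope $1$ on the negative half-axis, except on the intervals $(l+\frac14,l+\frac13)$, $-m\leq l<m$, where the slopes are $-22$ and $-11$, respectively. The sets $G_l$, $l<k$, have $O(n_k^{1/2})$ elements in total, and those with $l>k$ lie outside $[-n_{k+1}/4,n_{k+1}/4]$. Hence
\begin{equation}\label{eq:shape}
\psi(i)=n_k\Psi(i/n_k)+|i|^{3/4}+O(n_k^{1/2}),\qquad |i|\leq n_{k+1}/4.
\end{equation}
The function $\Psi$ has the following properties:
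\begin{enumerate}
\item[\textbf{B.1}] $\Psi(j)=0$ for all integers $j$ with $|j|\leq m$;
\item[\textbf{B.2}] $\Psi(s)=2s$ and $\Psi(s-j)=s$ for $0\leq s\leq\frac14$ and $j=1,\ldots,m$;
\item[\textbf{B.3}] $\min\{\Psi(s),\Psi(-s)\}\leq-\dist(s,\{0,1,\ldots,m\})$ for $s\geq0$.
\end{enumerate}
The first two are immediate. For \textbf{B.3}, let $0\leq l<m$. Then $\Psi(-s)=l-s$ for $l\leq s\leq l+\frac12$, and $\Psi(s)=2(s-l-1)$ for $l+\frac12\leq s\leq l+1$. For $s\geq m$ we have $\Psi(-s)=m-s$.

We shall study the visits of orbits to the non-empty open set
\[
V=\{y\in\ell^1(\Z):\ \|y\|<2,\ |y_0|>1\}.
\]
They are essentially confined to the sets
\[
\mathcal N_k=\{N\in\N:\ |N-jn_k|\leq n_k^{4/5}\text{ for some }j=1,\ldots,m\}.
\]

\begin{lemma}\label{lem:times}
Let $x\in\ell^1(\Z)$. Then all but finitely many $N$ with $B_w^Nx\in V$ belong to $\bigcup_k\mathcal N_k$.
\end{lemma}

\begin{proof}
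We may assume that $x_i\neq0$ for some $i$. If $B_w^Nx\in V$, then \eqref{eq:norm} gives $2^{\psi(N)}\|x\|>1$ and $|x_i|2^{\psi(i)-\psi(i-N)}<2$. As $\psi$ is Lipschitz, both $\psi(N)$ and $\psi(-N)$ are bounded below by a constant that depends only on $x$.

Let $N$ be large, and choose $k$ with $n_k/4\leq N<n_{k+1}/4$. By \eqref{eq:shape} and \textbf{B.3},
\[
\dist(N,\{0,n_k,\ldots,mn_k\})=O(N^{3/4}).
\]
This forces $N\leq(m+1)n_k$, since otherwise the distance is at least $N/(m+1)$. So the distance is $O(n_k^{3/4})$. As $N\geq n_k/4$, the nearest point is not $0$, and $N\in\mathcal N_k$.
\end{proof}

From now on let
\[
R=2m+1,\qquad d=10R,\qquad A_k=2^{n_k/(6d)}.
\]
The next lemma contains the obstruction. At a time $N\in\mathcal N_k$, either one of three powers of $u$ has a very large image, or none of them can be brought into $V$.

\begin{lemma}\label{lem:obstruction}
Let $u\in\ell^1(\Z)$. For all large $k$ the following holds. If $N\in\mathcal N_k$ and
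\begin{equation}\label{eq:hyp}
\|B_w^Nu^\nu\|\leq A_k\quad\text{for }\nu\in\{1,2,d\},
\end{equation}
then $|(B_w^Nu^\nu)_0|<\frac13$ for $1\leq\nu\leq d$.
\end{lemma}

\begin{proof}
Write $n=n_k$, and let $j\in\{1,\ldots,m\}$ be such that $|N-jn|\leq n^{4/5}$. Throughout, $k$ is large. We first determine where \eqref{eq:hyp} forces coordinates to be small.

For $n/(2d)\leq i\leq n/5$, it follows from \eqref{eq:shape}, \textbf{B.2} and the Lipschitz property of $\psi$ that
\[
\psi(i)-\psi(i-N)=2i-i+O(n^{4/5})\geq n/(3d).
\]
By \eqref{eq:norm} and \eqref{eq:hyp},
\begin{equation}\label{eq:near}
\sum_{n/(2d)\leq i\leq n/5}|u_i|\leq2^{-n/(6d)}.
\end{equation}

Next, denoting fractional parts by $\{\cdot\}$, let
\begin{align*}
E_k&=\{i\in\Z:\ |i|\leq Rn\},\\
E_l&=\{i\in\Z:\ |i|\leq mn_l,\ 0.25\leq\{i/n_l\}\leq0.35\},\quad l>k,
\end{align*}
and $E=\bigcup_{l\geq k}E_l$. If $i\notin E$, then the interval $(i-N,i]$ does not meet $G$. Indeed, it misses $G_l$ for $l\leq k$ because $|i|>Rn$ and $N\leq(m+1)n$. It misses $G_l$ for $l>k$ because $N<n_l/100$ and $i\notin E_l$. Hence $\psi(i)-\psi(i-N)\geq N-N^{3/4}\geq n/2$, and we obtain
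\begin{equation}\label{eq:off}
\sum_{i\notin E}|(u^\nu)_i|\leq2^{-n/3},\qquad\nu\in\{1,2,d\}.
\end{equation}

We now use the square of $u$ to remove the sets $E_l$, $l>k$. Fix such an $l$. The elements $i$ of $E_l+E_l$ satisfy $0.5\leq\{i/n_l\}\leq0.7$ and $|i|\leq2mn_l$. We claim that $E_l+E_l$ is disjoint from $E_a+E_b$ whenever $k\leq a\leq b$ and $(a,b)\neq(l,l)$. Let $i\in E_a+E_b$.
\begin{itemize}
\item If $b<l$, then $|i|<n_l/100$.
\item If $a<b=l$, then $0.24\leq\{i/n_l\}\leq0.36$.
\item If $b>l$, then $0.24\leq\{i/n_b\}\leq0.7$, so that $|i|\geq0.24\,n_b>2mn_l$.
\end{itemize}
This proves the claim. Since $0\in E_k$, it also follows that $E_l+E_l$ is disjoint from $E$.

Let $u^{[l]}$ be the restriction of $u$ to $E_l$, and let $\tilde u=\sum_{l\geq k}u^{[l]}$. By the claim, the restriction of $\tilde u^2$ to $E_l+E_l$ is $(u^{[l]})^2$ for each $l>k$. By \eqref{eq:off} we have $\|u-\tilde u\|\leq2^{-n/3}$, and therefore
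\[
\sum_{l>k}\|(u^{[l]})^2\|\leq\sum_{i\notin E}|(\tilde u^2)_i|\leq(1+2\|u\|)\,2^{-n/3}.
\]
For any $x\in\varphi$, Parseval's identity gives $\|x\|_{\ell^2}^2\leq\max_{|z|=1}|x(z)|^2\leq\|x^2\|$. Writing $p=u^{[k]}$, we conclude that $\|u-p\|_{\ell^2}=O(2^{-n/6})$. Convolution with an element of $\ell^1(\Z)$ is bounded on $\ell^2(\Z)$, and $\|p\|\leq\|u\|$. Hence
\begin{equation}\label{eq:far}
\sup_i|(u^\nu)_i-(p^\nu)_i|=O(2^{-n/6}),\qquad1\leq\nu\leq d.
\end{equation}

The $d$-th power serves to remove the coordinates of $p$ beyond $n/5$. The sequence $p^d$ vanishes for $i>dRn$. The indices with $Rn<i\leq dRn$ lie outside $E$, so that $(p^d)_i=O(2^{-n/6})$ for these indices, by \eqref{eq:off} and \eqref{eq:far}. Let $r=2^{1/(7dR)}$. Then, for $|z|=r$,
\[
|p(z)|^d\leq\|u\|^dr^{Rn}+O\big(n\,2^{-n/6}\,2^{n/7}\big)=O(r^{Rn}).
\]
Since $R/d=1/10$, Cauchy's estimates yield $p_i=O(r^{n/10-i})$. We sum this over $i\geq n/5$ and add \eqref{eq:near}. For some $\beta\in(0,\frac16)$ that depends only on $m$, we get
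\[
\sum_{i\geq n/(2d)}|p_i|=O(2^{-\beta n}).
\]

Let $q$ be the restriction of $p$ to the indices $i<n/(2d)$. For $1\leq\nu\leq d$ we have $\|p^\nu-q^\nu\|=O(2^{-\beta n})$, and $(q^\nu)_N=0$ because $N>n/2$. With \eqref{eq:far} this gives $(u^\nu)_N=O(2^{-\beta n})$. On the other hand, $\psi(N)=O(n^{4/5})$ by \eqref{eq:shape} and \textbf{B.1}. The lemma now follows from the second formula in \eqref{eq:norm}.
\end{proof}

A large image at time $N$ can be cancelled only for very few choices of coefficients. Measure arguments of this type are familiar from proofs that certain families of operators have no common hypercyclic vector, see \cite[Chapter 7]{BM}.

\begin{theorem}\label{thm:neg}
For every $m\geq1$ there is an invertible bilateral shift $B_w$ on $\ell^1(\Z)$ such that $B_w\oplus B_w^2\oplus\cdots\oplus B_w^m$ is hypercyclic, but $B_w$ has no hypercyclic algebra under convolution.

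More precisely, with $d=20m+10$, for every $u\in\ell^1(\Z)$ and almost every $(c_1,c_2)$ in the unit bidisc, the vector $u+c_1u^2+c_2u^d$ is not hypercyclic.
\end{theorem}

\begin{proof}
Let $B_w$ be the shift constructed above. By \eqref{eq:shape} and \textbf{B.1},
\[
\psi(jn_k)=|jn_k|^{3/4}+O(n_k^{1/2})\to\infty,\qquad1\leq|j|\leq m.
\]
Since $\psi$ is Lipschitz, $(n_k)_k$ is $m$-admissible. By Proposition \ref{prop:char}, the direct sum is hypercyclic.

Fix $u\in\ell^1(\Z)$. For $c=(c_1,c_2)$ in the unit bidisc let $x_c=u+c_1u^2+c_2u^d$, and let $\Omega_N$ be the set of those $c$ for which $B_w^Nx_c\in V$. Let $k$ be large and $N\in\mathcal N_k$.

Suppose first that $\|B_w^Nu^2\|$ and $\|B_w^Nu^d\|$ are both at most $A_k/4$. If $c\in\Omega_N$, then $\|B_w^Nu\|\leq2+A_k/2\leq A_k$. Lemma \ref{lem:obstruction} then gives $|(B_w^Nx_c)_0|<1$, a contradiction. So $\Omega_N$ is empty.

Suppose next that $\|B_w^Nu^2\|>A_k/4$. If $(c_1,c_2)$ and $(c_1',c_2)$ both lie in $\Omega_N$, then $|c_1-c_1'|\,\|B_w^Nu^2\|<4$, so that $|c_1-c_1'|<16/A_k$. By Fubini's theorem, $\Omega_N$ has Lebesgue measure $O(A_k^{-2})$. The same argument applies, with $c_2$ in place of $c_1$, if $\|B_w^Nu^d\|>A_k/4$.

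The set $\mathcal N_k$ has $O(n_k)$ elements, and $\sum_kn_kA_k^{-2}<\infty$. By the Borel--Cantelli lemma, almost every $c$ lies in only finitely many of the sets $\Omega_N$, $N\in\bigcup_k\mathcal N_k$. For such $c$, Lemma \ref{lem:times} shows that the orbit of $x_c$ visits $V$ only finitely often. Thus $x_c$ is not hypercyclic.

Finally, let $u$ be a non-zero element of a subalgebra of $\ell^1(\Z)$. The affine map $c\mapsto x_c$ does not vanish at $c=0$, so $x_c\neq0$ for almost every $c$. The subalgebra therefore contains a non-zero vector that is not hypercyclic.
\end{proof}

Hence the words ``for all $m\geq1$'' in Theorem \ref{thm:pos} cannot be replaced by any finite range of $m$. The case $m=1$ shows that the unilateral theorem of \cite{BCP} has no bilateral counterpart.

\begin{corollary}\label{cor:neg}
There is an invertible hypercyclic bilateral weighted shift on the Wiener algebra $\ell^1(\Z)$ that has no hypercyclic algebra.
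\end{corollary}

\end{document}
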